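\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{\Large A short proof of the classification of quadro-quadric special birational transformations to smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi:\PP^r\dashrightarrow Z$ be a quadro-quadric special birational transformation. Q.~Li proved that if $Z$ is a smooth hypersurface, or if $Z$ is a smooth complete intersection and $\phi^{-1}$ has smooth base locus, then $Z$ is a quadric and the two base loci are a Severi variety and a hyperplane section of one. We give a short proof, based on differentiating the identities which say that $\phi$ and $\phi^{-1}$ are inverse to each other. It uses no classification theorem, and it applies to every smooth complete intersection, with no assumption on the base locus of $\phi^{-1}$.
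\end{abstract}

\section{\normalsize Introduction}

The ground field is $\CC$. Let $Z\subseteq\PP^N$ be a \textit{prime Fano manifold}, that is, a smooth variety covered by lines whose Picard group is generated by $\OO_Z(1)$. Consider a birational map $\phi:\PP^r\dashrightarrow Z$, and write $X$ and $Y$ for the base locus schemes of $\phi$ and $\phi^{-1}$. The map is \textit{special} when $X$ is smooth and connected. It has \textit{type $(a,b)$} when $\phi$ and $\phi^{-1}$ are given by linear systems without fixed components in $|\OO_{\PP^r}(a)|$ and $|\OO_Z(b)|$, and it is \textit{quadro-quadric} when $a=b=2$. A \textit{Severi variety} is a nondegenerate smooth subvariety of $\PP^N$ of dimension $\frac23(N-2)$ whose secant variety is not $\PP^N$. By Zak \cite{Zak93} there are exactly four, but only the definition is needed here.

Special transformations of type $(2,1)$ were classified by Fu and Hwang \cite{FH18}. For type $(2,2)$, the case $Z=\PP^r$ is due to Ein and Shepherd-Barron \cite{ES89}, the case of a smooth quadric to Staglian\`o \cite{Sta12}, and the case of an LQEL-manifold to Alzati and Sierra \cite{AS15}. Building on this work, Li proved the following.

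\begin{thm}[{\cite[Thm.~1.1, Thm.~1.2]{Li15}}]\label{thm:Li}
Let $\phi:\PP^r\dashrightarrow Z$ be a quadro-quadric special birational transformation, with $Z\subsetneq\PP^N$ smooth and nondegenerate. Suppose that $Z$ is a hypersurface, or that $Z$ is a complete intersection and $Y$ is smooth. Then $Z$ is a quadric hypersurface, $Y$ is a Severi variety, and $X$ is a smooth hyperplane section of a Severi variety.
\end{thm}

For hypersurfaces, Li bounds $\dim X$ by means of the variety of lines through a general point of $Z$ and the theory of QEL-manifolds. He then eliminates the remaining numerical cases, one of which requires a long analysis of entry loci. His argument for complete intersections rests on Zak's theorems. Both arguments end with an appeal to Staglian\`o's classification. We use none of these results, and we obtain a stronger statement.

\begin{thm}\label{thm:main}
Let $\phi:\PP^r\dashrightarrow Z$ be a quadro-quadric special birational transformation onto a nondegenerate smooth complete intersection $Z\subsetneq\PP^N$. Then $Z$ is a quadric hypersurface, $Y$ is a Severi variety, and $X$ is a smooth hyperplane section of a Severi variety projectively equivalent to $Y$.
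\end{thm}

The key observation is that the constant vector fields on $\CC^{r+1}$, multiplied by a certain irreducible cubic form $f$, are carried by $\phi$ to quadratic vector fields on the cone over $Z$. Such a field must be radial unless $Z$ is a quadric, a cubic, or an intersection of two quadrics, and the last two cases contradict the irreducibility of $f$. When $Z$ is a quadric, we adjoin its equation to the quadrics defining $\phi^{-1}$ and obtain a Cremona transformation. A singular point of $Y$ would then produce a quartic form which is a power of a cubic form.

Several ingredients have known sources. Lemma~\ref{lem:fields} is a special case of Kersken's description of the derivations of a quasihomogeneous isolated complete intersection singularity \cite[(5.2)]{Ker84}; see also \cite{Wah87,GS14}. We include its short proof. The use of the blow-up of $X$ and of its canonical class follows \cite{ES89}. The identities \eqref{eq:inverse} and \eqref{eq:square}, and the relation between the derivatives of the cubics and the defining quadrics, appear for Cremona transformations in the work of Pirio and Russo \cite{PR11}. The operator $P_y$ in Subsection~\ref{sub:quadric} is, up to a factor, the derivative of the inversion map. This device comes from the theory of Jordan algebras, and is used in \cite{PR11} and in Chaput's study of Severi varieties \cite{Cha02}.

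Section~\ref{sec:prelim} contains the general facts that we need. Section~\ref{sec:maps} introduces the two cubic forms attached to $\phi$ and relates them to $X$ and $Y$. Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:Li}, is proved in Section~\ref{sec:proof}.

\section{\normalsize Preliminaries}\label{sec:prelim}

\subsection{\normalsize Two classical facts}

\begin{prop}[{\cite[Ch.~II, \S4.4]{Sha}}]\label{prop:purity}
Let $\tau:W\to Z$ be a birational morphism of smooth projective varieties. Every point at which $\tau^{-1}$ is not regular lies in the image of a prime divisor contracted by $\tau$.
\end{prop}

\begin{prop}[{\cite[Prop.~2.1]{Rei72}}]\label{prop:pencil}
In suitable coordinates, a smooth complete intersection of two quadrics is defined by $\sum y_i^2$ and $\sum a_iy_i^2$, where the $a_i\in\CC$ are pairwise distinct.
\end{prop}

\subsection{\normalsize Vector fields on complete intersections}\label{sub:fields}

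Let $U=\CC^{N+1}$, with coordinates $y_0,\dots,y_N$. Let $Z\subsetneq\PP^N$ be a smooth complete intersection of dimension $r\geq2$, defined by forms $h_1,\dots,h_c$ of degrees $d_i\geq2$. Put
\[
R=\CC[U]/(h_1,\dots,h_c),\qquad e=\sum_{i=1}^c(d_i-1).
\]
Thus $e=1$ means that $Z$ is a quadric, and $e=2$ means that $Z$ is a cubic or an intersection of two quadrics. Let $J\subseteq R_e$ be the linear span of the $c\times c$ minors of the Jacobian matrix of $h_1,\dots,h_c$. Let $Z^\circ\subseteq U\setminus\{0\}$ be the punctured cone over $Z$. Since $H^i(Z^\circ,\OO)=\bigoplus_tH^i(Z,\OO_Z(t))$, the usual cohomology of a complete intersection gives
\begin{equation}\label{eq:acm}
H^0(Z^\circ,\OO)=R,\qquad H^i(Z^\circ,\OO)=0\quad(0<i<r).
\end{equation}

Denote the Euler vector field by $\varepsilon$. A tensor has \textit{weight} $w$ if the Lie derivative along $\varepsilon$ multiplies it by $w$. The rule
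\[
dh_1\wedge\dots\wedge dh_c\wedge\Omega=dy_0\wedge\dots\wedge dy_N
\]
defines a nowhere vanishing $(r+1)$-form $\Omega$ on $Z^\circ$, of weight $r+1-e$. The divergence of a vector field $\xi$ on $Z^\circ$ is defined by $d(\iota_\xi\Omega)=(\dv\xi)\,\Omega$. We say that $\xi$ is \textit{quadratic} if its components are quadratic forms. It then has weight $1$.

\begin{lem}\label{lem:fields}
Let $\xi$ be a quadratic vector field on $Z^\circ$.

$(i)$ If $e\geq3$, then $\xi$ is everywhere proportional to $\varepsilon$.

$(ii)$ If $e=2$, then $r\,\xi(\lambda)-(\dv\xi)\,\lambda\in J$ for every linear form $\lambda$.
\end{lem}

\begin{proof}
The conormal bundle $\mathcal C$ of $Z^\circ$ in $U$ is trivial, with basis $dh_1,\dots,dh_c$. The conormal sequence gives an exact complex
\[
0\to S^{r-1}\mathcal C\to\dots\to\mathcal C\otimes\textstyle\bigwedge^{r-2}U^*\to\OO\otimes\bigwedge^{r-1}U^*\to\bigwedge^{r-1}T^*Z^\circ\to0,
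\]
in which every bundle but the last is trivial. By \eqref{eq:acm}, the last map is surjective on global sections. So every $(r-1)$-form on $Z^\circ$ is the restriction of a polynomial form on $U$.

Apply this to $\omega=\iota_\varepsilon\iota_\xi\Omega$, which has weight $w=r+2-e$. It is the restriction of an $(r-1)$-form whose coefficients are homogeneous of degree $3-e$. By Cartan's formula,
\[
d\omega=\iota_\eta\Omega,\qquad\text{where }\ \eta=w\,\xi-(\dv\xi)\,\varepsilon .
\]
If $e\geq4$, then $\omega=0$. If $e=3$, then $d\omega=0$, so $\eta=0$, while $w=r-1\neq0$. This proves $(i)$.

If $e=2$, then $w=r$, and $d\omega$ is the restriction of an $r$-form $\theta$ with constant coefficients. Hence $\eta(\lambda)\,\Omega=d\lambda\wedge\iota_\eta\Omega=d\lambda\wedge\theta$ on $Z^\circ$. In other words, along $Z^\circ$ we have
\[
\eta(\lambda)\,dy_0\wedge\dots\wedge dy_N=dh_1\wedge\dots\wedge dh_c\wedge d\lambda\wedge\theta ,
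\]
and so $\eta(\lambda)\in J$.
\end{proof}

\section{\normalsize Quadro-quadric special birational transformations}\label{sec:maps}

From now on $\phi$ is as in Theorem~\ref{thm:main}, and the notation of Subsection~\ref{sub:fields} is in force. (We have $r\geq2$, since $Z$ is covered by lines and is not a line.) Let $V=\CC^{r+1}$. Choose quadratic maps $F:V\to U$ and $G=(G_0,\dots,G_r):U\to V$ representing $\phi$ and $\phi^{-1}$. Composition with $F$ embeds $R$ in $\CC[V]$. There are nonzero cubic forms $f\in\CC[V]$ and $g\in R$ with
\begin{equation}\label{eq:inverse}
G(F(x))=f(x)\,x\quad(x\in V),\qquad F(G(y))=g(y)\,y\quad(y\in Z^\circ).
\end{equation}
Computing $F\circ G\circ F$ and $G\circ F\circ G$ in two ways, we get
\begin{equation}\label{eq:square}
g\circ F=f^2,\qquad f\circ G=g^2\ \text{ in }R.
\end{equation}
So if $S=\{f=0\}\subseteq\PP^r$ and $D=\{g=0\}\subseteq Z$, then $\phi$ restricts to an isomorphism $\PP^r\setminus S\to Z\setminus D$.

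Let $\sigma:W\to\PP^r$ be the blow-up of $X$. Then $W$ is smooth, the exceptional divisor $E$ is irreducible, and $\tau=\phi\circ\sigma:W\to Z$ is a morphism. Let $\widetilde S\subseteq W$ be the strict transform of $S$.

\subsection{\normalsize The cubics $f$ and $g$}

\begin{prop}\label{prop:cubics}
$(i)$ $D=\tau(E)$, and $g$ vanishes to order one along this prime divisor.

$(ii)$ The cubic $f$ is irreducible, and $\mult_Xf=2$.

$(iii)$ There is a linear map $V\to U^*$, $v\mapsto\ell_v$, such that $(\partial_vf)\circ G=g\,\ell_v$ in $R$ and $\ell_v\circ F=\partial_vf$.
\end{prop}

\begin{proof}
At a general point $y$ of any component of $D$ we have $G(y)\neq0$ and $F(G(y))=0$. So $\sigma$ maps the strict transform of this component into $X$, and that strict transform must be $E$. Hence $D=\tau(E)$, and the divisors $D$ and $E$ define the same valuation. This means that $\ord_D(q\circ G)=\mult_Xq$ for every form $q$ on $V$. By \eqref{eq:square},
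\[
2\ord_Dg=\mult_Xf\leq3 .
\]
Therefore $\ord_Dg=1$ and $\mult_Xf=2$.

If $f_1$ is a nonconstant factor of $f$, then $f_1\circ G$ vanishes only on $D$, so it is a constant times a power of $g$. Thus $3$ divides $2\deg f_1$, and $f$ is irreducible.

Finally, $\partial_vf$ vanishes on $X$, so the quartic $(\partial_vf)\circ G$ vanishes on $D$. It therefore equals $g\,\ell_v$ for a unique $\ell_v\in R_1=U^*$. Composing with $F$ gives $f^2\,\partial_vf=f^2\,(\ell_v\circ F)$.
\end{proof}

\subsection{\normalsize The base locus $Y$}

\begin{prop}\label{prop:Y}
$(i)$ The only prime divisor contracted by $\tau$ is $\widetilde S$, and $Y_{\red}=\tau(\widetilde S)$. In particular $Y$ is irreducible.

$(ii)$ $Y_{\red}$ is nondegenerate in $\PP^N$, and every element of $R_2$ vanishing on $Y_{\red}$ is a linear combination of $G_0,\dots,G_r$.
\end{prop}

\begin{proof}
$(i)$ The map $\tau$ is an open immersion outside $E\cup\widetilde S$, and it does not contract $E$. Since $G\circ F$ vanishes on $S$, we have $\tau(\widetilde S)\subseteq Y_{\red}$, so $\widetilde S$ is contracted. Conversely, $\phi^{-1}$ is not regular at any point of $Y$, because $Z$ is smooth and the linear system has no fixed component. Hence neither is $\tau^{-1}$, and Proposition~\ref{prop:purity} gives $Y_{\red}\subseteq\tau(\widetilde S)$.

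$(ii)$ If a form $q\in R$ vanishes on $Y_{\red}$, then $f$ divides $q\circ F$. When $\deg q=1$, this forces $q=0$. When $\deg q=2$, there is a linear form $\mu$ on $V$ with $q\circ F=f\mu=\mu\circ G\circ F$, so $q=\mu\circ G$.
\end{proof}

\section{\normalsize Transformations to smooth complete intersections}\label{sec:proof}

\subsection{\normalsize Basic formulae}

For $v\in V$ and $y\in Z^\circ$, put
\begin{equation}\label{eq:xi}
\xi_v(y)=dF_{G(y)}(v)=dF_v(G(y))\in U .
\end{equation}
The two expressions agree because $F$ is quadratic.

\begin{lem}\label{lem:xi}
For $v\neq0$, $\xi_v$ is a quadratic vector field on $Z^\circ$ which is not everywhere proportional to $\varepsilon$, and $\dv\xi_v=\frac13(r+4-2e)\,\ell_v$.
\end{lem}

\begin{proof}
Let $x\in V$ with $f(x)\neq0$. Differentiating \eqref{eq:inverse} gives
\[
dG_{F(x)}(dF_x(v))=f(x)\,v+\partial_vf(x)\,x .
\]
So the kernel of $dF_x$ lies in $\CC x$. As $dF_x(x)=2F(x)\neq0$, the map $F:\{f\neq0\}\to Z^\circ$ is \'etale. By \eqref{eq:inverse} we have $\xi_v(F(x))=dF_x(f(x)v)$. Hence $\xi_v$ is tangent to $Z^\circ$, and it corresponds under $F$ to the vector field $fv$. The field $\varepsilon$ corresponds to the radial field $x/2$, which is not proportional to $fv$.

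The form $F^*\Omega$ has no zeros on $\{f\neq0\}$, and $f$ is irreducible. So $F^*\Omega=\kappa f^j\,dx$ for some $\kappa\in\CC^*$ and $j\in\mathbb Z$, where $dx=dx_0\wedge\dots\wedge dx_r$. Comparing weights gives $3j+r+1=2(r+1-e)$. Now
\[
F^*(d\,\iota_{\xi_v}\Omega)=d\bigl(\kappa f^{j+1}\iota_v\,dx\bigr)=(j+1)\,(\partial_vf)\,F^*\Omega .
\]
By Proposition~\ref{prop:cubics}$(iii)$, $\dv\xi_v=(j+1)\,\ell_v$.
\end{proof}

\subsection{\normalsize Reduction to quadrics}

\begin{prop}\label{prop:quadric}
$Z$ is a quadric hypersurface.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:fields}$(i)$ and \ref{lem:xi} give $e\leq2$. Suppose that $e=2$. Then $\dv\xi_v=\frac r3\ell_v$, so Lemma~\ref{lem:fields}$(ii)$ reads
\begin{equation}\label{eq:key}
\ell_v\,\lambda-3\,\xi_v(\lambda)\in J\qquad(v\in V,\ \lambda\in U^*).
\end{equation}

\medskip
Case 1: $Z$ is a cubic. Here $R_2$ is the space of all quadratic forms on $U$, and $\dim J\leq N+1$. By \eqref{eq:xi}, each $\xi_v(\lambda)$ is a linear combination of the $r+1=N$ quadrics $G_i$. So the products $\ell_v\lambda$ span a space of dimension at most $2N+1$.

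On the other hand, the irreducible cubic $f$ is not a form in two variables. So its partial derivatives, and hence the $\ell_v$, span a space of dimension at least three. The quadratic multiples of three independent linear forms span a space of dimension $(N+1)+N+(N-1)=3N$. As $3N>2N+1$, this is a contradiction.

\medskip
Case 2: $Z$ is an intersection of two quadrics. Take $h_1=\sum y_i^2$ and $h_2=\sum a_iy_i^2$ as in Proposition~\ref{prop:pencil}. Then $J$ is spanned by the monomials $y_iy_k$ with $i\neq k$. Write $F=(F_0,\dots,F_N)$ and $\ell_v=\sum m_i(v)\,y_i$, where the $m_i$ are linear forms on $V$.

Fix $v$. Since $h_1\circ F=h_2\circ F=0$, the linear forms
\[
\lambda_1=\sum F_i(v)\,y_i,\qquad\lambda_2=\sum a_iF_i(v)\,y_i
\]
vanish on the image of $dF_v$. So $\xi_v(\lambda_1)=\xi_v(\lambda_2)=0$ by \eqref{eq:xi}. By \eqref{eq:key}, the diagonal parts of the quadratic forms $\ell_v\lambda_1$ and $\ell_v\lambda_2$ are then linear combinations of $h_1$ and $h_2$. With $b_i=m_i(v)F_i(v)$, this says that
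\[
b_i=\alpha+\beta a_i,\qquad a_ib_i=\alpha'+\beta'a_i\qquad(0\leq i\leq N)
\]
for some scalars $\alpha,\beta,\alpha',\beta'$. The polynomial $\beta T^2+(\alpha-\beta')T-\alpha'$ has the $N+1\geq3$ distinct roots $a_i$. So $\beta=0$, and all the $b_i$ are equal. By Euler's identity and Proposition~\ref{prop:cubics}$(iii)$,
\[
3f(v)=\ell_v(F(v))=\sum b_i=(N+1)\,m_0(v)\,F_0(v).
\]
This holds for every $v$, which contradicts the irreducibility of $f$.
\end{proof}

\subsection{\normalsize When $Z$ is a quadric}\label{sub:quadric}

Now $N=r+1$, and $Z$ is defined by a nondegenerate quadratic form $h$. Put
\[
\Psi=(G,h):U\to V\oplus\CC ,
\]
and let $Q$ be the linear span of the components of $\Psi$. These quadrics define the scheme $Y$ in $\PP^N$. By Proposition~\ref{prop:Y}$(ii)$, $Q$ contains every quadratic form on $U$ that vanishes on $Y_{\red}$.

\begin{lem}\label{lem:extend}
The element $g\in R$ lifts to an irreducible cubic form on $U$, again denoted by $g$, whose partial derivatives lie in $Q$. Moreover, there is a quadratic map $\Phi:V\oplus\CC\to U$ such that $\Phi|_V=F$ and
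\begin{equation}\label{eq:cremona}
\Phi(\Psi(y))=g(y)\,y\qquad\text{for all }y\in U.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell_i\in U^*$ correspond to the $i$-th basis vector of $V$, so that $(\partial_if)\circ G=g\,\ell_i$ on $Z^\circ$. Apply Euler's identity and the chain rule to $f\circ G=g^2$, and divide by $g$. This gives
\[
3g=\sum\ell_iG_i,\qquad 2\,dg=\sum\ell_i\,dG_i\qquad\text{on }Z^\circ .
\]
Differentiating the first equation and subtracting the second, we find $dg=\sum G_i\,d\ell_i$ on $Z^\circ$.

Choose any cubic lift of $g$ to $U$. Along $Z^\circ$ the form $dg-\sum G_i\,d\ell_i$ is conormal, so it equals $a\,dh$ for a regular function $a$ of weight $1$, that is, a linear form. After replacing $g$ by $g-ah$, all coefficients of $dg-\sum G_i\,d\ell_i$ are multiples of $h$. So the partial derivatives of $g$ lie in $Q$. The lift is irreducible because it cuts out the reduced and irreducible divisor $D$ on $Z$.

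By \eqref{eq:inverse}, there is a quadratic map $A:U\to U$ with
\[
F(G(y))-g(y)\,y=h(y)\,A(y)\qquad\text{for all }y\in U .
\]
At a point of $Y$, the left side vanishes together with its first derivatives, whereas $h=0$ and $dh\neq0$. Hence $A$ vanishes on $Y_{\red}$, and so $A=B\circ\Psi$ for a linear map $B:V\oplus\CC\to U$. Take $\Phi(x,t)=F(x)-t\,B(x,t)$.
\end{proof}

Let $\widetilde X\subseteq\PP(V\oplus\CC)$ be the scheme defined by the components of $\Phi$. Since $\Phi|_V=F$, its scheme-theoretic intersection with the hyperplane $\PP(V)$ is $X$. For $y\in U$, define a linear map
\[
P_y:U\to V\oplus\CC,\qquad P_y(u)=g(y)\,d\Psi_y(u)-dg_y(u)\,\Psi(y).
\]
Its matrix entries are quartic forms in $y$.

\begin{lem}\label{lem:P}
If $g(y)\neq0$, then $P_y$ is invertible and maps the scheme $Y$ isomorphically onto $\widetilde X$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:cremona}, and using $d\Phi_{\Psi(y)}(\Psi(y))=2g(y)y$, we get
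\[
d\Phi_{\Psi(y)}(P_y(u))=g(y)\bigl(g(y)\,u-dg_y(u)\,y\bigr).
\]
The right side is nonzero for $u\notin\CC y$, and equals $-2g(y)^2y$ for $u=y$. So $P_y$ is injective, hence invertible.

Keep $y$ fixed, regard $u$ as a variable, and compute modulo the ideal of $\CC[u_0,\dots,u_N]$ generated by $Q$. This ideal contains the components of $\Psi(u)$, the partial derivatives of $g(u)$, and $g(u)$ itself. So, for an indeterminate $s$,
\[
\Psi(y+su)\equiv\Psi(y)+s\,d\Psi_y(u),\qquad g(y+su)\equiv g(y)+s\,dg_y(u).
\]
Substitute these in \eqref{eq:cremona} and homogenize in $s$:
\[
\Phi\bigl(s'\Psi(y)+s\,d\Psi_y(u)\bigr)\equiv\bigl(s'g(y)+s\,dg_y(u)\bigr)\,(s'y+su).
\]
Taking $s=g(y)$ and $s'=-dg_y(u)$ gives $\Phi(P_y(u))\equiv0$. Thus the $N+1$ components of $\Phi\circ P_y$ lie in $Q$. They are linearly independent, because those of $\Phi$ are so by \eqref{eq:cremona}. Since $\dim Q\leq N+1$, they span $Q$. Hence $P_y^{-1}(\widetilde X)=Y$ as schemes.
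\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:quadric}, $Z$ is a quadric. By Lemma~\ref{lem:P}, $X$ is a hyperplane section of the scheme $\widetilde X$, which is projectively equivalent to $Y$. It remains to show that $Y$ is a Severi variety. Put $n=\dim X$.

By Proposition~\ref{prop:Y}, the support of $\widetilde X$ is irreducible and nondegenerate, so $\dim\widetilde X=n+1$. At a point of the smooth hyperplane section $X$, the tangent space of $\widetilde X$ has dimension at most $n+1$. So the singular locus of the scheme $\widetilde X$ misses a hyperplane, and is therefore finite.

Suppose that $[u]$ is a singular point of $Y$. By Lemma~\ref{lem:P}, the morphism $y\mapsto[P_y(u)]$ sends the irreducible variety $\{g\neq0\}\subseteq U$ into this finite set, so it is constant. Thus $P_y(u)=q(y)\,p$ for a fixed vector $p$ and a quartic form $q$ with no zeros outside $\{g=0\}$. This is impossible, since $g$ is an irreducible cubic. Hence $Y$ is smooth.

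The cubic hypersurface $\{g=0\}\subseteq\PP^N$ is singular along $Y$ by Lemma~\ref{lem:extend}. So it contains all secant lines of $Y$, and the secant variety of $Y$ is not $\PP^N$.

Finally, let $H=\sigma^*\OO_{\PP^r}(1)$. We have $\tau^*\OO_Z(1)=2H-E$, and $\widetilde S\sim3H-2E$ by Proposition~\ref{prop:cubics}$(ii)$. Since $K_Z=\OO_Z(-r)$ and $\tau$ contracts no divisor other than $\widetilde S$, there is an integer $k$ such that
\[
-(r+1)H+(r-n-1)E=K_W=-r\,(2H-E)+k\,(3H-2E).
\]
Comparing coefficients gives $3k=r-1$ and $n+1=2k$. Therefore $\dim Y=n+1=\frac23(N-2)$. As $Y$ is also irreducible and nondegenerate, it is a Severi variety.
\end{proof}

\small
\begin{thebibliography}{Wah87}

\bibitem[AS15]{AS15} A.~Alzati and J.~C.~Sierra, \textit{Quadro-quadric special birational transformations of projective spaces}, Int. Math. Res. Not. (2015); arXiv:1302.5004.

\bibitem[Cha02]{Cha02} P.-E.~Chaput, \textit{Severi varieties}, Math. Z. 240 (2002), 451--459.

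\bibitem[ES89]{ES89} L.~Ein and N.~Shepherd-Barron, \textit{Some special Cremona transformations}, Amer. J. Math. 111 (1989), 783--800.

\bibitem[FH18]{FH18} B.~Fu and J.-M.~Hwang, \textit{Special birational transformations of type $(2,1)$}, J. Algebraic Geom. 27 (2018), 55--89.

\bibitem[GS14]{GS14} M.~Granger and M.~Schulze, \textit{Derivations of negative degree on quasihomogeneous isolated complete intersection singularities}, arXiv:1403.3844.

\bibitem[Ker84]{Ker84} M.~Kersken, \textit{Regul\"are Differentialformen}, Manuscripta Math. 46 (1984), 1--25.

\bibitem[Li15]{Li15} Q.~Li, \textit{Quadro-quadric special birational transformations from projective spaces to smooth complete intersections}, arXiv:1503.03385.

\bibitem[PR11]{PR11} L.~Pirio and F.~Russo, \textit{Extremal varieties 3-rationally connected by cubics, quadro-quadric Cremona transformations and rank 3 Jordan algebras}, arXiv:1109.3573.

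\bibitem[Rei72]{Rei72} M.~Reid, \textit{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem[Sha]{Sha} I.~R.~Shafarevich, \textit{Basic Algebraic Geometry 1}, 3rd ed., Springer, 2013.

\bibitem[Sta12]{Sta12} G.~Staglian\`o, \textit{On special quadratic birational transformations of a projective space into a hypersurface}, Rend. Circ. Mat. Palermo 61 (2012), 403--429; arXiv:1203.5417.

\bibitem[Wah87]{Wah87} J.~Wahl, \textit{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. 55 (1987), 843--871.

\bibitem[Zak93]{Zak93} F.~L.~Zak, \textit{Tangents and Secants of Algebraic Varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
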